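\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage[unicode]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\derR}{\mathbb{R}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\OX}{\mathscr{O}_X}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shC}{\mathscr{C}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shH}{\mathscr{H}}
\newcommand{\shI}{\mathscr{I}}
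\newcommand{\shJ}{\mathscr{J}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shQ}{\mathscr{Q}}
\newcommand{\shR}{\mathscr{R}}
\newcommand{\shS}{\mathscr{S}}
\newcommand{\shV}{\mathscr{V}}
\newcommand{\Dmod}{\mathcal{D}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\Lmod}{\mathcal{L}}
\newcommand{\shHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\shExt}{\mathscr{E}\!\mathit{xt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\subsecref}[1]{\S\ref{#1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Local duality for the Hodge filtration}
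\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32C38, 14D07, 14B15, 14F10}
\keywords{Mixed Hodge module, Local duality, Rees algebra, Microlocalization,
Depth, Hodge ideal}

\begin{abstract}
Schnell's local duality theorem computes the sheaf-theoretic duals of the graded
quotients of a polarized Hodge module. We lift it to the Hodge filtration itself, for
every mixed Hodge module, by proving local duality over the Rees algebra of $\Dmod_X$.
The duality restricts the way in which the depth of $F_k\Mmod$ can vary with $k$. We
prove that there is no other restriction, by constructing polarized Hodge modules whose
sheaves $\shExt^i(F_k\Mmod,\OX)$ reproduce, up to any given level, the higher
cohomology of an arbitrary vector bundle on projective space.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Mmod,F)$ be the filtered left $\Dmod$-module underlying a mixed Hodge module
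$M$. This paper answers two questions about the coherent sheaves $F_k\Mmod$: (1) what
their derived duals are, and (2) which sequences of numbers can occur as their depths
at a point.

\subsection{Background}\label{subsec:background}

Throughout, $X$ is a smooth complex algebraic variety of dimension $d\geq1$. We put
$\shS=\Sym\Theta_X$ and $P=\Proj\shS$, with projection $\pi\colon P\to X$. The graded
$\shS$-module $\shG=\Gr^F\Mmod$ defines a coherent sheaf $\shC$ on $P$, the
characteristic sheaf. When $M$ is polarized of weight $d+n$, Schnell \cite{Sch11}
constructed exact triangles
\begin{equation}\label{eq:schnell}
 \derR\shHom_{\OX}(\shG_{-n-k},\OX)\longrightarrow\shG_k\longrightarrow
 \derR\pi_*\shC(k)\xrightarrow{\ +1\ }.
\end{equation}
They extend the duality between the graded Hodge bundles of a polarized variation of
Hodge structure across the singularities. The most general result of this kind that we
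know is due to Saito and Schnell \cite{SS14}, who proved the corresponding duality for
the graded quotients of any coherent filtered $\Dmod$-module. In particular, the graded
theorem is known for mixed Hodge modules.

Both results concern only the module $\shG$ over the commutative algebra $\shS$. In
applications, one usually needs the sheaves $F_k\Mmod$. For instance, the N\'eron
models of \cite{Sch12a} are built from $F_0\Mmod$, and the Hodge ideals of \cite{MP19}
are twists of the sheaves $F_k\OX(*D)$. Induction on $k$ gives upper bounds for the
sheaves $\shExt^i(F_k\Mmod,\OX)$ in terms of \eqref{eq:schnell}. It does not compute
them, because the contributions of different graded quotients can cancel.

\subsection{Summary of the paper}\label{subsec:summary}

Write $\Mmod_{[k,l]}=F_l\Mmod/F_{k-1}\Mmod$, with the conventions
$\Mmod_{[-\infty,l]}=F_l\Mmod$ and $\Mmod_{[k,\infty]}=\Mmod/F_{k-1}\Mmod$. For
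$k\in\ZZ$ and $k\leq l\leq\infty$, microlocalization turns $\Mmod_{[k,l]}$ into a sheaf
$\shC_{[k,l]}$ on $P$. It is a successive extension of the sheaves $\shC(j)$ with
$k\leq j\leq l$, in the category of $\pi^{-1}\OX$-modules. Let
$M^\vee=\mathbb{D}_X(M)(-d)$ be the twisted Verdier dual. Our first result
(Theorem~\ref{thm:duality}) is the following.

\begin{theorem*}
For every mixed Hodge module $M$, every $k\in\ZZ$, and every $l$ with
$k\leq l\leq\infty$, there is an exact triangle
\[
 \derR\shHom_{\OX}\bigl(\Mmod^\vee_{[-l,-k]},\OX\bigr)\longrightarrow
 \Mmod_{[k,l]}\longrightarrow\derR\pi_*\shC_{[k,l]}\xrightarrow{\ +1\ }.
\]
These triangles are compatible with the action of differential operators.
\end{theorem*}

The case $l=k$ is the theorem of \cite{Sch11,SS14}. The case $l=\infty$ computes the
duals of the Hodge filtration. If $M$ is polarized of weight $d+n$, it gives an exact
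sequence
\begin{multline*}
 0\to\shHom(F_{-n-k}\Mmod,\OX)\to\Mmod/F_{k-1}\Mmod\to\pi_*\shC_{[k,\infty]}\\
 \to\shExt^1(F_{-n-k}\Mmod,\OX)\to0
\end{multline*}
and isomorphisms $\shExt^i(F_{-n-k}\Mmod,\OX)\simeq R^{i-1}\pi_*\shC_{[k,\infty]}$ for
$i\geq2$.

The duality limits the possible values of the projective dimension
$\pd(F_k\Mmod)_x$, or equivalently of the depth, at a closed point $x$. (We give the
zero module projective dimension $0$.) Our second result
(Theorem~\ref{thm:classification}) says that it accounts for all the restrictions.

\begin{theorem*}
A function $f\colon\ZZ\to\ZZ_{\geq0}$ has the form $f(k)=\pd(F_k\Mmod)_x$, for a mixed
Hodge module on some smooth variety and a closed point $x$, if and only if $f$ is
bounded, vanishes for $k\ll0$, and has the following property:
\begin{equation}\label{eq:star}
 \text{for every $k$, there is some $r\geq1$ with $f(k+r)\geq f(k)+r-1$.}
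\end{equation}
Every such function comes from a polarized Hodge module whose strict support is an
affine space.
\end{theorem*}

One might have expected the depth to be monotone in $k$, but this is false. For
example, the sequence $\dots,0,0,1,0,2,2,\dots$ occurs on $\Aff^3$, and so $F_1\Mmod$
can be locally free although $F_0\Mmod$ is not.

The existence half rests on a third result (Theorem~\ref{thm:universal}). Given a
vector bundle $\shV$ on $\PP^{d-1}$, with $d\geq2$, and an integer $m$, we construct a
polarized Hodge module on $X=\Aff^d$ such that
\[
 \shExt^i(F_k\Mmod,\OX)\simeq H^i\bigl(\PP^{d-1},\shV(-k)\bigr)\otimes\CC_0
 \qquad(i\geq1,\ k\leq m),
\]
where $\CC_0$ is the structure sheaf of the origin. This also determines all the
possible vanishing patterns of the individual sheaves $\shExt^i(F_k\Mmod,\OX)$, up to
any finite level.

The proof of the duality, in \S\S\ref{subsec:micro}--\ref{subsec:duality}, follows the
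plan of \cite{Sch11}, with the Rees algebra of $\Dmod_X$ in place of $\shS$. The
additional step is a residue pairing that respects differential operators. We use
algebraic microlocalization as in \cite{AVV89}. Related ideas are local duality for
noncommutative graded algebras \cite{VdB97}, the noncommutative compactified cotangent
bundle of a curve \cite{BN08}, and, in the analytic setting without filtrations, formal
microlocalization \cite{Col98}. The examples, in
\S\S\ref{subsec:classification}--\ref{subsec:koszul}, are a twisted form of the
vanishing cohomology of hyperplane sections. As in \cite{Sch12b}, their Hodge
filtration is computed by pole order. To pass from the examples to the classification,
we use vector bundles constructed by Eisenbud and Schreyer \cite{ES09}.

\subsection{Applications}

In \subsecref{subsec:graded}, we show that Serre's condition for the single sheaf
$\shG_k$ implies the same condition for $F_k\Mmod$ and $F_{k-1}\Mmod$. We also express
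$\pd(\shG_k)_x$ through the function $f$ above. The formula is exact when
$f(k)\neq f(k-1)$. Otherwise it leaves two possible values, and we do not classify
which of them occur.

In \subsecref{subsec:stable}, we compute the depth of $F_k\Mmod$ for large $k$ from the
underlying perverse sheaf. We deduce that the associated primes of the Hodge ideals
$I_k(D)$ form an increasing sequence of sets, whose union can be read off from the
characteristic variety of $\OX(*D)$.

\section{Local duality for Rees modules}

Let $\shR=\bigoplus_kF_k\Dmod_X\,z^k$ be the Rees algebra, so that
$\shR/z\shR=\shS$. In this part, a \emph{module} is a graded left $\shR$-module that is
quasi-coherent over $\OX$. Derived categories are those of all graded $\shR$-modules.
A \emph{chart} is an affine open subset of $X$ with \'etale coordinates
$x_1,\dots,x_d$. On a chart, the elements $\xi_i=z\partial_i$ generate a commutative
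polynomial ring $\CC[\xi]\subseteq\shR$.

\subsection{Microlocalization and local cohomology}\label{subsec:micro}

Call a module \emph{torsion} if each of its local sections is killed by a power of $z$.
If $U\subseteq X$ is affine and $u\in\shR(U)$ is homogeneous of positive degree, let
$P_u\subseteq\pi^{-1}(U)$ be the affine open set defined by the image of $u$ in
$\shS(U)$. The following construction is standard (compare \cite{AVV89}).

\begin{lemma}\label{lem:micro}
There is an exact functor $\shQ\mapsto\shQ_P=\bigoplus_k\shQ_{P,k}$ from torsion
modules to graded $\pi^{-1}\shR$-modules, such that
$\Gamma(P_u,\shQ_P)=\shQ(U)[u^{-1}]$ and $H^i(P_u,\shQ_P)=0$ for $i>0$. If $z\shQ=0$,
then $\shQ_{P,k}$ is the quasi-coherent sheaf associated to the graded $\shS$-module
$\shQ(k)$.
\end{lemma}

\begin{proof}
Commutators in $\shR$ are divisible by $z$. Hence $[u,-]$ is nilpotent on
$\shR(U)/(z^N)$, and the powers of $u$ form a two-sided Ore set in that ring. It
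follows that $\shQ(U)[u^{-1}]=\CC[u,u^{-1}]\otimes_{\CC[u]}\shQ(U)$ is an
$\shR(U)$-module. It depends exactly on $\shQ$, and it has the usual universal property
among torsion modules on which $u$ acts bijectively.

We need two facts. First, if $P_{u'}\subseteq P_u$, then $u$ acts bijectively on
$\shQ(U)[u'^{-1}]$; this defines restriction maps. Second, the augmented \v{C}ech
complex is exact for every finite covering of $P_u$ by such open sets. Both facts are
familiar when $z\shQ=0$. They follow in general from the exhaustive filtration of
$\shQ$ by the submodules $\ker z^N$. We obtain a sheaf on $\pi^{-1}(U)$. By the same
reduction, its formation commutes with shrinking $U$, and so these sheaves glue.
Finally, $\shQ_P$ has an exhaustive filtration with quasi-coherent quotients, which
gives the vanishing of higher cohomology on $P_u$.
\end{proof}

Represent $\derR\Gamma_*(\shQ_P)=\bigoplus_k\derR\pi_*\shQ_{P,k}$ by the Godement
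resolutions of the sheaves $\shQ_{P,k}$. It is then a complex of graded
$\shR$-modules. Let $\derR\shH_X(\shQ)$ be the cone of the natural map from $\shQ$,
shifted by $[-1]$. This is an exact functor from torsion modules to complexes, and there
is an exact triangle
\begin{equation}\label{eq:triangle}
 \derR\shH_X(\shQ)\longrightarrow\shQ\longrightarrow\derR\Gamma_*(\shQ_P)
 \xrightarrow{\ +1\ }.
\end{equation}
We denote the cohomology sheaves of the first term by $\shH^i_X(\shQ)$. Over a chart,
the sets $P_{\xi_i}$ form an acyclic covering. Thus $\derR\shH_X(\shQ)$ is computed
there by the complex
\begin{equation}\label{eq:cech}
 \shQ\to\bigoplus_i\shQ[\xi_i^{-1}]\to\dots\to\shQ[(\xi_1\dotsm\xi_d)^{-1}].
\end{equation}
In particular, $\shH^i_X(\shQ)_x$ is the ordinary local cohomology module
$H^i_{(\xi)}(\shQ_x)$ of the $\CC[\xi]$-module $\shQ_x$.

\subsection{The residue pairing}\label{subsec:residue}

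To a module $\shN$ on which $z$ is injective, we attach the torsion module
\[
 Q(\shN)=\shN[z^{-1}]/z\shN.
\]
The functor $Q$ preserves short exact sequences of such modules. If
$\shN=\bigoplus_kF_k\Mmod\,z^k$ is a Rees module, then $Q(\shN)_k=\Mmod/F_{k-1}\Mmod$.
The \emph{graded dual} of a module $\shN$ is
\[
 D(\shN)=\bigoplus_{k\in\ZZ}\shHom_{\OX}(\shN_{-k},\OX).
\]
It is a graded $\shR$-module by the usual rule for the dual of a connection: for a
vector field $\theta$,
\begin{equation}\label{eq:action}
 (z\phi)(n)=\phi(zn),\qquad
 (z\theta\cdot\phi)(n)=\theta\bigl(\phi(zn)\bigr)-\phi(z\theta\cdot n).
\end{equation}

A module $\shF$ is \emph{locally free} if it is locally a finite direct sum of shifts
of $\shR$. In that case, we put
\[
 \shF^\dagger=\shHom_{\shR}(\shF,\shR)(-d)\otimes_{\OX}\omega_X^{-1}.
\]
This is again a locally free left module. On a chart, with $\omega_X$ trivialized by
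$dx=dx_1\wedge\dots\wedge dx_d$, the left action is $\xi_i\cdot n=-n\xi_i$.

\begin{lemma}\label{lem:residue}
If $\shF$ is locally free, then $\shH^i_X(Q(\shF))=0$ for $i\neq d$. There is an
isomorphism of graded $\shR$-modules $\shH^d_X(Q(\shF))\simeq D(\shF^\dagger)$, natural
in $\shF$.
\end{lemma}

\begin{proof}
We start with $\shF=\shR$, on a chart. Let $I\subseteq\{1,\dots,d\}$. An element of
degree $k$ in $Q(\shR)[\xi_i^{-1}:i\in I]$ is uniquely a finite sum
\[
 \sum_\gamma a_\gamma\partial^\gamma z^k,\qquad a_\gamma\in\OX,\quad
 \gamma\in\ZZ^d,\quad |\gamma|\geq k,\quad \gamma_i\geq0\text{ for }i\notin I,
\]
where $|\gamma|=\sum\gamma_i$. This follows from the filtration by the submodules
$\ker z^N$, whose quotients are shifts of $\shS$. The complex \eqref{eq:cech}
therefore decomposes according to $\gamma$, just as for a polynomial ring. Its only
cohomology is $\shH=\shH^d_X(Q(\shR))$. Writing $\one=(1,\dots,1)$, the left
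$\OX$-module $\shH_k$ has the basis
\begin{equation}\label{eq:basis}
 \partial^{-\one-\alpha}z^k,\qquad\alpha\in\ZZ_{\geq0}^d,\quad|\alpha|\leq-k-d.
\end{equation}
This proves the first assertion.

By \eqref{eq:basis}, the inclusion $\shS=\ker z\subseteq Q(\shR)$ identifies
$\shH_{-d}$ with $\shH^d_X(\shS)_{-d}\simeq R^{d-1}\pi_*\shO_P(-d)\simeq\omega_X$. We
get a globally defined isomorphism
\[
 \res\colon\shH_{-d}\to\omega_X,\qquad a\,\partial^{-\one}z^{-d}\mapsto a\,dx.
\]
Right multiplication makes $\shH$ into an $\shR$-bimodule, and the two actions of $\OX$
on $\shH_{-d}$ agree. The relation
$\partial_i\cdot a\partial^\gamma=a\partial^\gamma\cdot\partial_i+
(\partial_ia)\partial^\gamma$ shows that, on a chart,
\begin{equation}\label{eq:leibniz}
 \res(\xi_ih)=\res(h\xi_i)+\partial_i\res(zh)\qquad\text{for }h\in\shH_{-d-1}.
\end{equation}

Now let $\shF$ be any locally free module. A local homomorphism $n\colon\shF\to\shR$
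of degree $-k-d$ induces a map $n_*\colon\shH^d_X(Q(\shF))_k\to\shH_{-d}$. The formula
\[
 \phi_h(n)=\res(n_*h)
\]
thus defines an $\OX[z]$-linear map $h\mapsto\phi_h$ from $\shH^d_X(Q(\shF))$ to
$D(\shF^\dagger)$, which is natural in $\shF$. We have $n_*(\xi_ih)=\xi_i(n_*h)$ and
$(n\xi_i)_*h=(n_*h)\xi_i$. Hence \eqref{eq:leibniz} gives
\[
 \phi_{\xi_ih}(n)=\partial_i\bigl(\phi_h(zn)\bigr)+\phi_h(n\xi_i)
 =(\xi_i\cdot\phi_h)(n),
\]
and the map is $\shR$-linear. To see that it is bijective, we may take $\shF=\shR$ on
a chart. The elements $\partial^\beta z^{-k-d}$ with $|\beta|\leq-k-d$ form a basis of
$\shR_{-k-d}$ as a right $\OX$-module, and this basis is dual to \eqref{eq:basis} under
the pairing.
\end{proof}

\subsection{Local duality}\label{subsec:local-duality}

\begin{proposition}\label{prop:local-duality}
Let $\shN$ be the Rees module of a coherent $\Dmod_X$-module with a good filtration.
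Then $\shN$ has a finite resolution $\shF_\bullet$ by locally free modules, and
\[
 \derR\shH_X(Q(\shN))\simeq D(\shF_\bullet^\dagger)[-d].
\]
On the right, $D(\shF_j^\dagger)$ is placed in degree $d-j$.
\end{proposition}

\begin{proof}
Coherent sheaves on $X$ are quotients of vector bundles. A finitely generated module is
therefore a quotient of a finite sum of modules $\shR(m)\otimes_{\OX}\mathscr{B}$, with
$\mathscr{B}$ a vector bundle. As $\shR$ is noetherian, $\shN$ has a locally free
resolution. Because $z$ is injective on $\shN$, reduction modulo $z$ gives a resolution
of $\shN/z\shN$ over $\shS$. Its $j$-th syzygy is locally graded free once $j$ is at
least the local projective dimension of $\shN/z\shN$, which is at most $2d$. A
homogeneous basis then lifts to a basis of the $j$-th syzygy of $\shN$, since the
latter is bounded below and has no $z$-torsion. We may thus stop the resolution at that
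step.

Now $Q(\shF_\bullet)$ resolves $Q(\shN)$. So $\derR\shH_X(Q(\shN))$ is
quasi-isomorphic to the total complex of $\derR\shH_X(Q(\shF_\bullet))$. By
Lemma~\ref{lem:residue}, we have quasi-isomorphisms
\[
 \derR\shH_X(Q(\shF_j))\longleftarrow\tau_{\leq d}\,\derR\shH_X(Q(\shF_j))
 \longrightarrow D(\shF_j^\dagger)[-d],
\]
natural in $\shF_j$. Passing to total complexes gives the result.
\end{proof}

Suppose now that $\shG=\shN/z\shN$ is Cohen-Macaulay of dimension $d$. By the
Auslander-Buchsbaum formula, we can take $\shF_\bullet$ of length $d$. Modulo $z$, the
complex $\shF_0^\dagger\to\dots\to\shF_d^\dagger$ has cohomology only at its right end.
It follows that $z$ is injective on the last cohomology module $\shN^\vee$, and
surjective on the others. The others are bounded below, and so they vanish. Thus
$\shF^\dagger_\bullet$ resolves $\shN^\vee$, which is the Rees module of a filtered
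$\Dmod$-module $(\Mmod^\vee,F)$, the filtered dual.

The graded pieces of $\shF_j^\dagger$ are vector bundles on $X$. Hence this resolution
computes the derived functor of $D$, and Proposition~\ref{prop:local-duality} becomes
\begin{equation}\label{eq:CM-duality}
 \derR\shH_X(Q(\shN))\simeq\derR D(\shN^\vee)=
 \bigoplus_{k\in\ZZ}\derR\shHom_{\OX}(F_{-k}\Mmod^\vee,\OX).
\end{equation}

\section{Mixed Hodge modules}

\subsection{Duality for the Hodge filtration}\label{subsec:duality}

Let $M$ be a mixed Hodge module on $X$. We use the following results of Saito
\cite[Lemme~5.1.13]{Sai88}, \cite[\S2]{Sai90}. The graded module $\shG=\Gr^F\Mmod$ is
Cohen-Macaulay of dimension $d$. The filtered dual $(\Mmod^\vee,F)$, in the
normalization above, underlies the mixed Hodge module $M^\vee=\mathbb{D}_X(M)(-d)$, and
$M^{\vee\vee}\simeq M$. If $M$ is polarized of weight $d+n$, then the polarization is an
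isomorphism $M^\vee\simeq M(n)$, under which $F_k\Mmod^\vee\simeq F_{k-n}\Mmod$.

Let $\shN$ be the Rees module of $(\Mmod,F)$. Put $\shQ^\infty=Q(\shN)$, and for
$m\geq1$ let $\shQ^m$ be the kernel of $z^m$ on $\shQ^\infty$. Then
$\shQ^m_k=\Mmod_{[k,k+m-1]}$. We define
\[
 \shC_{[k,l]}=(\shQ^{l-k+1})_{P,k}\qquad(k\leq l\leq\infty).
\]
By Lemma~\ref{lem:micro}, these sheaves form an increasing exhaustive filtration of
$\shC_{[k,\infty]}$, with successive quotients $\shC(k),\shC(k+1),\dots$.

\begin{theorem}\label{thm:duality}
Let $M$ be a mixed Hodge module on $X$, and let $1\leq m\leq\infty$. With the
convention $z^\infty=0$, there is an exact triangle
\[
 \derR D(\shN^\vee/z^m\shN^\vee)\longrightarrow\shQ^m\longrightarrow
 \derR\Gamma_*(\shQ^m_P)\xrightarrow{\ +1\ }
\]
of graded $\shR$-modules. Its component of degree $k$ is the exact triangle
\[
 \derR\shHom_{\OX}\bigl(\Mmod^\vee_{[-l,-k]},\OX\bigr)\longrightarrow
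 \Mmod_{[k,l]}\longrightarrow\derR\pi_*\shC_{[k,l]}\xrightarrow{\ +1\ },
\]
where $l=k+m-1$. If $M$ is polarized of weight $d+n$, then
$\Mmod^\vee_{[-l,-k]}\simeq\Mmod_{[-n-l,-n-k]}$.
\end{theorem}

\begin{proof}
In view of \eqref{eq:triangle}, we have to identify $\derR\shH_X(\shQ^m)$ with the
first term. For $m=\infty$, this is \eqref{eq:CM-duality}. That isomorphism is a chain
of quasi-isomorphisms of complexes of graded $\shR$-modules. For finite $m$, it
therefore induces an isomorphism between the cones of multiplication by $z^m$. The
exact sequences
\begin{gather*}
 0\to\shQ^m\to\shQ^\infty\xrightarrow{z^m}\shQ^\infty(m)\to0,\\
 0\to\shN^\vee(-m)\xrightarrow{z^m}\shN^\vee\to\shN^\vee/z^m\shN^\vee\to0
\end{gather*}
identify these cones with $\derR\shH_X(\shQ^m)[1]$ and
$\derR D(\shN^\vee/z^m\shN^\vee)[1]$, respectively.
\end{proof}

\begin{note}
For $m=1$ and $M$ polarized, we recover \eqref{eq:schnell}, together with its
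$\shS$-linearity. The sign twist of the module structure in \cite{Sch11} is the minus
sign in \eqref{eq:action}. The only property of $M$ that was needed for the triangle is
that $\shG$ is Cohen-Macaulay of dimension $d$. Without it, one still has
Proposition~\ref{prop:local-duality}.
\end{note}

\subsection{The first map on the smooth locus}

The next lemma shows that Theorem~\ref{thm:duality} extends the usual duality for
variations of Hodge structure. In the polarized case, the first map is therefore given
on the smooth locus by the polarization form, up to a sign.

\begin{lemma}
Suppose that $\Mmod$ is a flat vector bundle, filtered by subbundles. Then
$\Mmod^\vee$ is the dual flat bundle, and the map
$\shHom(F_{-k}\Mmod^\vee,\OX)\to\Mmod/F_{k-1}\Mmod$ is inverse to evaluation, up to a
sign that depends only on $d$.
\end{lemma}

\begin{proof}
By the naturality in Lemma~\ref{lem:residue}, we may compute on a chart with any
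locally free resolution. Take the Spencer resolution. It is the Koszul complex of the
commuting endomorphisms
\[
 T_i(u\otimes n)=u\xi_i\otimes n-u\otimes\xi_in
\]
of $\shR\otimes_{\OX[z]}\shN$. It gives the standard identification of $\shN^\vee$ with
$\shHom_{\OX[z]}(\shN,\OX[z])$, in which a functional $\psi$ is represented by
$\mathrm{id}\otimes\psi\in\shF_d^\dagger$.

After we apply $Q$ and invert $\xi_i$, the operator $T_i$ becomes bijective, because
$\xi_i$ is nilpotent on $\shG$. For $n\in Q(\shN)_k$, the elements
$\prod_{i\in I}T_i^{-1}(1\otimes n)$, for $I\subseteq\{1,\dots,d\}$ and with universal
signs, form a cocycle lifting $n$ in the Koszul-\v{C}ech double complex. Its last
component is $\pm\sum_\alpha\xi^{-\one-\alpha}\otimes\xi^\alpha n$. When we pair this
with $\psi\in F_{-k}\Mmod^\vee$, only the term $\alpha=0$ contributes to the residue,
and the result is $\pm\psi(n)$.
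\end{proof}

\section{Several consequences}

In this part, $M$ is a mixed Hodge module on $X$, and $x\in X$ is a closed point. We
put
\[
 f(k)=\pd(F_k\Mmod)_x,\qquad g(k)=\pd(\shG_k)_x.
\]
The projective dimension of a nonzero finitely generated $\shO_{X,x}$-module is the
largest $i$ for which $\operatorname{Ext}^i(-,\shO_{X,x})$ is nonzero. It is also the
largest $i$ for which $\Tor_i(-,\CC)$ is nonzero.

\subsection{A restriction on vanishing}\label{subsec:mumford}

\begin{proposition}\label{prop:mumford}
Let $i\geq1$. If $\shExt^i(F_k\Mmod,\OX)_x\neq0$, then
\[
 \shExt^{i+r-1}(F_{k+r}\Mmod,\OX)_x\neq0\qquad\text{for some }1\leq r\leq d.
\]
The same holds for the sheaves $\shG_k$. In particular, both $f$ and $g$ satisfy
\eqref{eq:star}, and each remains at its maximum value once it has reached it.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:duality} to $M^\vee$, with $m=\infty$. By \eqref{eq:cech}, there
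is a graded $\CC[\xi]$-module $E$ with
\[
 \shExt^i(F_k\Mmod,\OX)_x\simeq H^i_{(\xi)}(E)_{-k}\qquad\text{for all $i$ and $k$.}
\]
The case $m=1$ gives such a module for the sheaves $\shG_k$.

We now use the argument behind Castelnuovo-Mumford regularity
\cite[Lecture~14]{Mum66}. Tensor the complex \eqref{eq:cech} for $E$ with the Koszul
complex of $\xi_1,\dots,\xi_d$, placed in degrees $-d,\dots,0$. The Koszul complex
becomes exact when some $\xi_j$ is inverted. So the total complex is quasi-isomorphic
to the Koszul complex of $E$, and it has no cohomology in positive degrees. In internal
degree $-k$, its other spectral sequence has
\[
 E_1^{-r,q}=\textstyle\bigwedge^r\CC^d\otimes H^q_{(\xi)}(E)_{-k-r}.
\]
No nonzero differential leaves the position $(0,i)$. If $E_1^{0,i}\neq0$, then some
$E_1^{-r,i+r-1}$ with $1\leq r\leq d$ must therefore be nonzero, as claimed.

Taking $i=f(k)$ gives \eqref{eq:star} when $f(k)\geq1$, and the condition is trivial
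when $f(k)=0$. If $f(k)$ is maximal, then \eqref{eq:star} forces $r=1$ and
$f(k+1)=f(k)$. The same reasoning applies to $g$.
\end{proof}

\subsection{One graded quotient controls two steps}\label{subsec:graded}

The next result uses the action of $\shR$ in an essential way.

\begin{proposition}\label{prop:graded}
Let $i\geq1$. If $\shExt^i(\shG_k,\OX)$ and $\shExt^{i+1}(\shG_k,\OX)$ vanish at $x$,
then so do $\shExt^i(F_k\Mmod,\OX)$ and $\shExt^i(F_{k-1}\Mmod,\OX)$. Consequently,
\[
 \max\{f(k),f(k-1)\}\leq g(k)\leq\max\{f(k),f(k-1)+1\},
\]
and the second inequality is an equality whenever $f(k)\neq f(k-1)$.
\end{proposition}

\begin{proof}
The sheaves $\shExt^i(F_{-j}\Mmod,\OX)$ are the graded pieces of the $i$-th cohomology
module of $\derR D(\shN)$. The hypothesis implies that
\[
 z\colon\shExt^i(F_k\Mmod,\OX)\to\shExt^i(F_{k-1}\Mmod,\OX)
\]
is an isomorphism near $x$. The operators $z^{-1}\xi_1,\dots,z^{-1}\xi_d$ then define a
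connection on the coherent sheaf $\shExt^i(F_k\Mmod,\OX)$. A coherent sheaf with a
connection is locally free. This one has rank zero, because $i\geq1$, and so it
vanishes near $x$.

This proves the first inequality. The second follows from the exact sequence
$0\to F_{k-1}\Mmod\to F_k\Mmod\to\shG_k\to0$. If $f(k)>f(k-1)$, the two bounds agree.
If $f(k)<f(k-1)=i$, then the nonzero module $\shExt^i(F_{k-1}\Mmod,\OX)_x$ injects into
$\shExt^{i+1}(\shG_k,\OX)_x$, and so $g(k)=i+1$.
\end{proof}

Serre's condition, in the form used in \cite{Sch11,Sch12b}, asks that
$\codim\Supp\shExt^i(-,\OX)\geq i+p$ for all $i\geq1$. By the proposition, it passes
from $\shG_k$ to both $F_k\Mmod$ and $F_{k-1}\Mmod$. No assumption on the other graded
quotients is needed.

\subsection{The stable depth and Hodge ideals}\label{subsec:stable}

Let $e(x)$ be the dimension of the fiber over $x$ of the characteristic variety of
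$\Mmod$, and let $i_x$ be the inclusion of the point. Both $e(x)$ and the vector spaces
$H^ji_x^!M$ depend only on the underlying perverse sheaf. The assertion about $g$ below
is the analogue of a result of Eisenbud and Huneke \cite{EH83} on powers of ideals, and
is proved in the same way.

\begin{theorem}\label{thm:stable}
Suppose that $e=e(x)\geq1$. Then $\max g=e$, and
\[
 \max f=\begin{cases}e&\text{if }H^{d-e}i_x^!M\neq0,\\
 e-1&\text{otherwise.}\end{cases}
\]
Both maxima are attained for all $k\gg0$.
\end{theorem}

\begin{proof}
Write $\Tor_i(-)$ for $\Tor_i^{\shO_{X,x}}((-)_x,\CC)$, and choose coordinates centered
at $x$. The graded $\shS_x$-module $\shG_x$ is Cohen-Macaulay of dimension $d$. Its
quotient by $(x_1,\dots,x_d)$ has dimension $e$. Hence this ideal has grade $d-e$ on
$\shG_x$, and the last nonzero Koszul homology is in degree $e$
\cite[Theorems~1.6.17 and~2.1.2]{BH93}. The $i$-th Koszul homology is
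$\bigoplus_k\Tor_i(\shG_k)$, and so $\max g=e$.

It follows that $f\leq e$, and that the maps
$\Tor_e(F_{k-1}\Mmod)\to\Tor_e(F_k\Mmod)$ are injective. Their direct limit is
$\Tor_e(\Mmod)$, which is the complex vector space underlying $H^{d-e}i_x^!M$. If this
space is nonzero, then $\max f=e$. If it is zero, then $f\leq e-1$. In that case,
$g(k)=e$ implies $f(k-1)=e-1$ by Proposition~\ref{prop:graded}. The last assertion
follows from Proposition~\ref{prop:mumford}.
\end{proof}

The Hodge ideals of a reduced divisor $D\subseteq X$ are defined, for $k\geq0$, by
$F_k\OX(*D)=I_k(D)\otimes\OX((k+1)D)$. They are trivial outside the singular locus of
$D$ \cite{MP19}.

\begin{corollary}
Let $x\in D$, and compute $e(x)$ for $\OX(*D)$.
\begin{enumerate}
\item We have $\pd I_k(D)_x\leq e(x)-1$. Equality holds for some $k$, and whenever it
holds for $k$, it holds for $k+1$.
\item We have $\Ass(\OX/I_k(D))\subseteq\Ass(\OX/I_{k+1}(D))$. For $k\gg0$, this set
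consists of the subvarieties of codimension at least two whose conormal variety is a
component of the characteristic variety of $\OX(*D)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $x\in D$, we have $e(x)\geq1$ and $i_x^!\OX(*D)=0$. So (1) follows from
Theorem~\ref{thm:stable} and Proposition~\ref{prop:mumford}.

Let $Z\subseteq D$ be irreducible of codimension $c\geq2$ in $X$. It is associated to
$\OX/I_k(D)$ exactly when $I_k(D)$ has projective dimension $c-1$ at the generic point
of $Z$. This can be tested, for all $k$ at once, at a very general closed point
$x\in Z$. The components of the characteristic variety are conormal varieties, of
dimension $d$. Therefore $e(x)\leq c$, with equality exactly when the conormal variety
of $Z$ is one of them. Now (2) follows from (1).
\end{proof}

\section{Hodge modules with prescribed duals}

\subsection{The classification}\label{subsec:classification}

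We now prove a converse to Proposition~\ref{prop:mumford}. From here on,
$d=s+1\geq2$. We identify $X=\Aff^d$ with the vector space $V=H^0(\PP^s,\shO(1))$.

\begin{theorem}\label{thm:universal}
Let $\shV$ be a vector bundle on $\PP^s$, and let $m\in\ZZ$. There is a polarized Hodge
module $M$ with strict support $X$ such that
\begin{equation}\label{eq:universal}
 \shExt^i(F_k\Mmod,\OX)\simeq H^i\bigl(\PP^s,\shV(-k)\bigr)\otimes\CC_0
\end{equation}
for all $i\geq1$ and all $k\leq m$.
\end{theorem}

The proof occupies \S\S\ref{subsec:cover}--\ref{subsec:koszul}. We first deduce the
classification. Call a set $\Sigma\subseteq\{1,\dots,s\}\times\ZZ$ \emph{admissible} if
its second coordinates are bounded below, and if for every $(i,k)\in\Sigma$ there is
some $r\geq1$ with $(i+r-1,k+r)\in\Sigma$. Suppose that a mixed Hodge module has no
sections supported at $x$. Then $\shExt^d(F_k\Mmod,\OX)_x=0$, and
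Proposition~\ref{prop:mumford} shows that the set
\[
 \Sigma_x(M)=\{(i,k): i\geq1,\ \shExt^i(F_k\Mmod,\OX)_x\neq0\}
\]
is admissible.

\begin{theorem}\label{thm:classification}\leavevmode
\begin{enumerate}
\item Let $\Sigma$ be admissible, and let $m\in\ZZ$. There is a polarized Hodge module
$M$ with strict support $\Aff^d$ such that $\Sigma_0(M)$ and $\Sigma$ agree in the
range $k\leq m$.
\item A function $f\colon\ZZ\to\ZZ_{\geq0}$ is of the form $k\mapsto\pd(F_k\Mmod)_x$,
for a mixed Hodge module on some smooth variety, if and only if it is bounded, vanishes
for $k\ll0$, and satisfies \eqref{eq:star}. One can then take $M$ to be polarized, with
strict support the affine space of dimension $1+\max f$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $(i_0,k_0)\in\Sigma$ with $k_0\leq m$. By admissibility, it is the start of an
infinite sequence $(i_j,k_j)\in\Sigma$ with
\[
 k_{j+1}>k_j,\qquad i_{j+1}-i_j=k_{j+1}-k_j-1.
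\]
Call an integer greater than $k_0$ a \emph{gap} if it is not one of the $k_j$. There
are exactly $i_j-i_0$ gaps below $k_j$, and hence at most $s-i_0$ gaps in all. Let
$a_1,\dots,a_s$ be the list made of $i_0$ copies of $k_0-1$, all the gaps, and as many
copies of $m+1$ as are needed.

Following \cite{ES09}, let $\nu\colon(\PP^1)^s\to\PP^s$ be the quotient by the
symmetric group. It is finite and flat, and $\nu^*\shO(1)=\shO(1,\dots,1)$. Consider
the vector bundle
\[
 \shV_{i_0,k_0}=\nu_*\shO(a_1-1,\dots,a_s-1).
\]
By the K\"unneth formula, its twist by $\shO(-k)$ has no cohomology if $k$ is in the
list. Otherwise it has nonzero cohomology in exactly one degree, namely the number of
entries smaller than $k$. So for $i\geq1$ and $k\leq m$, the group
$H^i(\shV_{i_0,k_0}(-k))$ is nonzero exactly when $(i,k)$ is one of the pairs
$(i_j,k_j)$. Now apply Theorem~\ref{thm:universal} to the direct sum of these finitely
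many bundles.

(2) The conditions are necessary by Proposition~\ref{prop:mumford}. Conversely, let $f$
satisfy them. If $f=0$, take the constant Hodge module. Otherwise, put $s=\max f$ and
choose $m$ with $f(m)=s$. Then $f(k)=s$ for all $k\geq m$, by \eqref{eq:star}. The set
$\{(i,k):1\leq i\leq f(k)\}$ is admissible. By (1), there is a polarized Hodge module
with strict support $\Aff^{s+1}$ such that $\pd(F_k\Mmod)_0=f(k)$ for $k\leq m$. The
strict support condition makes every $F_k\Mmod$ torsion-free, and hence of projective
dimension at most $s$. Proposition~\ref{prop:mumford} now gives $\pd(F_k\Mmod)_0=s$ for
all $k\geq m$.
\end{proof}

\begin{note}
Sections supported at $x$ are easy to account for. They underlie a mixed Hodge
submodule $M_0\subseteq M$, and each $F_k\Mmod_0$ has finite length. By strictness,
$\Sigma_x(M)$ is the union of $\Sigma_x(M/M_0)$ and the set
$\{(d,k):F_k\Mmod_0\neq0\}$. The latter is empty or a half-line. Every half-line can be
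produced by adding a direct summand supported at $x$.
\end{note}

\subsection{A finite covering of projective space}\label{subsec:cover}

We begin the proof of Theorem~\ref{thm:universal}. If $\shV=0$, the constant Hodge
module will do. So let $\shV\neq0$. After increasing $m$, we may assume that $m\geq d$,
that $H^s(\shV(-m))\neq0$, and that
\begin{equation}\label{eq:serre}
 H^i\bigl(\PP^s,\shV(-k)\bigr)=0\qquad\text{for }i\geq1\text{ and }k\leq-m+d.
\end{equation}
Put $\shE=\shHom(\shV,\omega_{\PP^s})$. By Serre duality, $H^{s-i}(\shE(k))$ is dual to
$H^i(\shV(-k))$. The first step replaces $\shE$ by a line bundle on a finite covering.
It relies on a standard form of the Lefschetz theorem.

\begin{lemma}\label{lem:lefschetz}
Let $Z'$ be a smooth divisor in a smooth projective variety $Z$, and let $\shI^p$ be
the kernel of $\Omega_Z^p\to\Omega_{Z'}^p$. If $L$ is a line bundle such that
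$\shO_Z(Z')\otimes L^{-1}$ is ample, then $H^q(Z,\shI^p\otimes L)=0$ for $p+q<\dim Z$.
\end{lemma}

\begin{proof}
Tensor the exact sequence
$0\to\Omega_Z^p(-Z')\to\shI^p\to\Omega_{Z'}^{p-1}(-Z')\to0$ with $L$. Then apply the
Akizuki-Nakano vanishing theorem on $Z$ and on $Z'$.
\end{proof}

On a smooth variety $Z$ over $\PP^s$, let $H$ be the pullback of $\shO(1)$, and let
$J_Z$ be the bundle of $1$-jets of sections of $H$. There are exact sequences
\begin{equation}\label{eq:jets}
 0\to\Omega_Z^p\otimes H^p\to\textstyle\bigwedge^pJ_Z\to
 \Omega_Z^{p-1}\otimes H^p\to0.
\end{equation}
Taking jets of sections gives a map $V\otimes\shO_Z\to J_Z$, which is an isomorphism
for $Z=\PP^s$.

\begin{lemma}\label{lem:cover}
There are a smooth projective variety $Y$, a finite surjective morphism
$\rho\colon Y\to\PP^s$, a line bundle $B$ on $Y$, and a map $\rho^*\shE\to B$, with the
following property. For $|k|\leq m$, the induced map
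\[
 \textstyle\bigwedge^pV\otimes H^q\bigl(\PP^s,\shE(k)\bigr)\to
 H^q\bigl(Y,\bigwedge^pJ_Y\otimes B\otimes H^k\bigr)
\]
is bijective for $p+q<s$, and injective for $p+q=s$.
\end{lemma}

\begin{proof}
Start with the projective bundle $\rho\colon Z=\Proj\Sym\shE\to\PP^s$ and its
tautological quotient $\rho^*\shE\to B$. There is an exact sequence
\[
 0\to V\otimes\shO_Z\to J_Z\to\Omega^1_{Z/\PP^s}\otimes H\to0.
\]
We have $\derR\rho_*B=\shE$, and Bott's formula gives
$\derR\rho_*(\Omega^j_{Z/\PP^s}\otimes B)=0$ for $j\geq1$. With $Z$ in place of $Y$,
the map in the statement is therefore bijective for all $p$ and $q$.

We now cut down $Z$. Suppose that $\dim Z>s$, and that all fibers over $\PP^s$ have
dimension at most $\dim Z-s$. Let $Z'$ be a general member of the $a$-th multiple of a
very ample linear system, for $a\gg0$. It is smooth and connected. Containing a given
subvariety of positive dimension imposes at least $a+1$ conditions on $Z'$, and the
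fibers move in a family of dimension $s$. So $Z'$ contains no positive-dimensional
component of any fiber, and its own fibers have dimension at most $\dim Z'-s$.

The restriction map $\bigwedge^pJ_Z\to\bigwedge^pJ_{Z'}$ is surjective. By
\eqref{eq:jets}, its kernel is an extension of $\shI^{p-1}\otimes H^p$ by
$\shI^p\otimes H^p$. Since $a\gg0$, Lemma~\ref{lem:lefschetz} applies to
$L=B\otimes H^{k+p}$ for $|k|\leq m$ and $0\leq p\leq s$. Thus the kernel, tensored
with $B\otimes H^k$, has no $H^q$ for $p+q\leq s$. The required bijectivity and
injectivity therefore pass from $Z$ to $Z'$. We repeat this step until the dimension
is $s$.
\end{proof}

\subsection{Construction of the Hodge module}\label{subsec:construction}

The line bundle $H$ is ample on $Y$. We can therefore choose an integer $N>m$ such that
$B^{-2}\otimes H^{2N-1}$ is very ample, and such that
\begin{equation}\label{eq:ample}
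 B^{-3}\otimes H^{2N-1-t}\text{ is ample for all }t\leq m+s.
\end{equation}
Let $\sigma$ be a section of $B^{-2}\otimes H^{2N-1}$ with smooth divisor $\Delta$, and
put $\lambda=N-\frac12$.

Consider the principal $(\CC^*)^2$-bundle
\[
 T=\Spec_Y\bigoplus_{a,t\in\ZZ}B^a\otimes H^t
\]
over $Y$. We view sections of $B^a\otimes H^t$ as functions of bidegree $(a,t)$ on $T$.
Since $X=V$, there is a tautological section $v$ of $H$ on $X\times Y$. It is linear in
the coordinates of $X$. Local generators $b$ of $B$ and $h$ of $H$ are fiber
coordinates on $T$, and in terms of them
\[
 v=v_0h,\qquad\sigma=\sigma_0b^{-2}h^{2\lambda},
\]
with local functions $v_0$ on $X\times Y$ and $\sigma_0$ on $Y$. The divisor of $v$ is
a vector bundle over $Y$. So it is smooth and meets $X\times\Delta$ transversely. Let
$j\colon U\to X\times Y$ be the inclusion of the complement of these two divisors.

The subvariety
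\[
 \widetilde U=\{v=\sigma=1\}\subseteq X\times T
\]
is an \'etale double covering of $U$. Locally, it is given by
\begin{equation}\label{eq:cover}
 h=v_0^{-1},\qquad b=\sigma_0^{1/2}v_0^{-\lambda}.
\end{equation}
Let $\LL$ be the anti-invariant part of the direct image of the constant sheaf
$\mathbb{Q}$ on $\widetilde U$. It is a polarized variation of Hodge structure of rank
one and type $(0,0)$, with monodromy $-1$ around both divisors. Hence
$j_!\LL=\derR j_*\LL$, and after a shift by $d+s$ this is the intermediate extension.
It underlies a polarized Hodge module on $X\times Y$. By \cite[\S3.b]{Sai90}, the
filtered $\Dmod$-module $(\Lmod,F)$ of this Hodge module is given locally by
$F_{-1}\Lmod=0$ and
\begin{equation}\label{eq:hodge}
 F_l\Lmod=F_l\Dmod\cdot(\sigma_0v_0)^{-1/2}
 =\sum_{a=0}^l\shO\cdot\sigma_0^{-1/2-a}v_0^{-1/2-l+a}\qquad(l\geq0).
\end{equation}

Let $\pr\colon X\times Y\to X$ be the projection. The morphism $\pr\circ j$ is affine,
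and the direct images of $\LL[d+s]$ under it, with and without proper supports, agree.
By Artin's vanishing theorem \cite[\S4.1]{BBD82}, this direct image is a perverse
sheaf. Saito's direct image theorem \cite[Th\'eor\`eme~5.3.1]{Sai88} says that it
underlies a polarizable Hodge module $M'$, and that the filtered direct image is
strict. Thus $F_l\Mmod'[-s]\simeq\derR\pr_*F_l\DR(\Lmod)$, where
\[
 F_l\DR(\Lmod)=\bigl[F_l\Lmod\to\Omega^1_Y\otimes F_{l+1}\Lmod\to\dots\to
 \Omega^s_Y\otimes F_{l+s}\Lmod\bigr]
\]
is the relative de Rham complex, in degrees $0,\dots,s$. Let $M$ be the Tate twist of
$M'$ for which $F_k\Mmod=F_{k+N-1}\Mmod'$.

Now fix $k$ with $|k|\leq m$, and put $c_p=k+p+\lambda>0$. The sheaves
\[
 \shK^p=\Omega_Y^p(\log\Delta)\otimes\shO_{X\times Y}\cdot\sigma_0^{1/2}v_0^{-c_p}
\]
form a subcomplex of $F_{k+N-1}\DR(\Lmod)$. By \eqref{eq:cover}, the generator
$\sigma_0^{1/2}v_0^{-c_p}$ is the restriction of $bh^{k+p}$. So $\shK^p$ is the
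pullback to $X\times Y$ of the vector bundle
$\Omega_Y^p(\log\Delta)\otimes B\otimes H^{k+p}$.

\begin{lemma}\label{lem:log}
We have $F_k\Mmod[-s]\simeq\derR\pr_*\shK^\bullet$.
\end{lemma}

\begin{proof}
We show that the quotient of $F_{k+N-1}\DR(\Lmod)$ by $\shK^\bullet$ is exact. It is
zero away from $\Delta$. Near $\Delta$, choose coordinates $y_1=\sigma_0,y_2,\dots,y_s$
on $Y$. Let $F'_l$ be the summand with $a=0$ in \eqref{eq:hodge}. Separating the forms
that contain $dy_1$ from those that do not exhibits the quotient as a shifted mapping
cone. Its components are the maps
\[
 \partial/\partial y_1\colon F_l\Lmod/\sigma_0F'_l\to F_{l+1}\Lmod/F'_{l+1}
 \qquad(l\geq0).
\]
Filter both sides by the partial sums in \eqref{eq:hodge}. The successive quotients are
free of rank one over $\shO/(\sigma_0)$. They are indexed by $a=0,\dots,l$ on the left,
and by $a=1,\dots,l+1$ on the right. The map sends the quotient with index $a$ to the
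one with index $a+1$, by multiplication with $-a-\frac12$. It is therefore bijective.
\end{proof}

\subsection{Comparison with a Koszul complex}\label{subsec:koszul}

The complex $\shK^\bullet$ has differentials of order one along $Y$. The next lemma
compares it with the $\shO$-linear Koszul complex $\shJ^\bullet$ on $X\times Y$. Here
$\shJ^p$ is the pullback of $\bigwedge^pJ_Y\otimes B\otimes H^k$, and the differential
is the wedge product with the jet of $v$.

\begin{lemma}\label{lem:koszul}
There is an $\OX$-linear morphism of complexes $\shJ^\bullet\to\shK^\bullet$, whose
components are induced by $\CC$-linear maps of sheaves on $Y$,
\[
 \textstyle\bigwedge^pJ_Y\otimes B\otimes H^k\to
 \Omega_Y^p(\log\Delta)\otimes B\otimes H^{k+p}.
\]
These maps are bijective on $H^q$ for $p+q<s$, and injective for $p+q=s$.
\end{lemma}

\begin{proof}
We work with differential forms on $X\times T$ relative to $X$. Those of a fixed
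bidegree form a sheaf on $X\times Y$. Let $\theta_B=b\,\partial/\partial b$ and
$\theta_H=h\,\partial/\partial h$ be the two Euler fields, and put
$\theta=\theta_H+\lambda\theta_B$. On forms of bidegree $(1,k+p)$, the Lie derivatives
along $\theta_B$ and $\theta$ are multiplication by $1$ and by $c_p$, respectively.

The jet bundle $J_Y$ is the sheaf of $1$-forms of bidegree $(0,1)$ that are killed by
contraction with $\theta_B$, and the jet of a section is its differential. Thus
$\shJ^p$ is the sheaf of $p$-forms of bidegree $(1,k+p)$ killed by contraction with
$\theta_B$, and its differential is $\eta\mapsto dv\wedge\eta$. Let $\shA^p$ be the
sheaf of $p$-forms of the same bidegree killed by contraction with $\theta$. Define
\[
 \delta\colon\shA^p\to\shA^{p+1},\qquad\delta\omega=v\,d\omega-c_p\,dv\wedge\omega.
\]
This does take values in $\shA^{p+1}$, because $\iota_\theta d\omega=c_p\omega$ and
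$\iota_\theta dv=v$.

By Cartan's formula, exterior differentiation maps each of $\shJ^p$ and $\shA^p$
isomorphically onto the sheaf of closed $(p+1)$-forms of bidegree $(1,k+p)$. The
inverses are $\iota_{\theta_B}$ and $c_p^{-1}\iota_\theta$. We also have
\[
 d(dv\wedge\eta)=-dv\wedge d\eta,\qquad d(\delta\omega)=c_{p+1}\,dv\wedge d\omega.
\]
Put $\kappa_0=1$ and $\kappa_{p+1}=-c_{p+1}\kappa_p$. These numbers are nonzero, and
the two identities show that
\[
 \eta\mapsto\kappa_pc_p^{-1}\iota_\theta d\eta
\]
is an isomorphism of complexes $\shJ^\bullet\simeq(\shA^\bullet,\delta)$.

Next, restrict forms to $\widetilde U$. Since $v=1$ there, restriction takes $\delta$
to the exterior derivative. A local section of $\shA^p$ is uniquely of the form
\[
 bh^{k+p}\Bigl(\alpha+\Bigl(\frac{db}{b}-\lambda\frac{dh}{h}\Bigr)\wedge\beta\Bigr),
\]
where $\alpha$ and $\beta$ are relative forms on $X\times Y$ of degrees $p$ and $p-1$.
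By \eqref{eq:cover}, its restriction is
\[
 \sigma_0^{1/2}v_0^{-c_p}\Bigl(\alpha+\frac{d\sigma_0}{2\sigma_0}\wedge\beta\Bigr).
\]
We thus get a surjective morphism of complexes $\shA^\bullet\to\shK^\bullet$. The
formulas show that both morphisms are induced, in each degree, by maps of sheaves on
$Y$.

The form $d\sigma_0/\sigma_0\wedge\beta$ is regular exactly when $\beta$ restricts to
zero on $\Delta$. So contraction with $\theta_B$ identifies the kernel of
$\shA^p\to\shK^p$ with the pullback of $\shI^{p-1}\otimes B\otimes H^{k+p}$, where
$\shI^{p-1}$ is formed for $\Delta\subseteq Y$. By \eqref{eq:ample} and
Lemma~\ref{lem:lefschetz}, this sheaf has no $H^q$ for $p+q\leq s$. This gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $|k|\leq m$. On $X\times\PP^s$, consider the Koszul complex with terms
$\OX\boxtimes(\bigwedge^pV\otimes\shE(k))$, whose differential is the wedge product
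with the tautological element $v\in\CC[X]\otimes V$. It maps to the direct image of
$\shJ^\bullet$, and hence to that of $\shK^\bullet$. Take \v{C}ech complexes for the
standard affine covering of $\PP^s$, whose preimage in $Y$ is again an affine covering.
The Koszul complex $\OX\otimes\bigwedge^\bullet V$ is quasi-isomorphic to $\CC_0[-d]$.
Together with Lemma~\ref{lem:log}, this gives an exact triangle
\[
 \derR\Gamma\bigl(\PP^s,\shE(k)\bigr)\otimes\CC_0[-d]\longrightarrow F_k\Mmod[-s]
 \longrightarrow C\xrightarrow{\ +1\ },
\]
where $C$ is the cone of the map between the two total \v{C}ech complexes. It is a
bounded complex of free $\CC[X]$-modules with finitely generated cohomology.

The differentials that raise $p$ are linear in the coordinates of $X$. All the other
maps in $C$ are independent of these coordinates. This has two consequences. First, $C$
is a complex of graded modules. Second, the complex $C\otimes_{\CC[X]}\CC_0$ splits as
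a direct sum over $p$. The summand with index $p$ is the cone of
\[
 \textstyle\bigwedge^pV\otimes\derR\Gamma\bigl(\PP^s,\shE(k)\bigr)\to
 \derR\Gamma\bigl(Y,\Omega_Y^p(\log\Delta)\otimes B\otimes H^{k+p}\bigr),
\]
shifted by $[-p]$. By Lemmas~\ref{lem:cover} and~\ref{lem:koszul}, it has no cohomology
in degrees less than $s$. The minimal graded free model of $C$ therefore lies in
degrees $\geq s$. So $\derR\shHom(C,\OX)$ has no cohomology in degrees greater than
$-s$.

Dualize the triangle, using $\derR\shHom(\CC_0[-d],\OX)\simeq\CC_0$, and take
cohomology in degree $i-s$ for $i\geq1$. We get
\[
 \shExt^i(F_k\Mmod,\OX)\simeq H^{s-i}\bigl(\PP^s,\shE(k)\bigr)^*\otimes\CC_0
 \simeq H^i\bigl(\PP^s,\shV(-k)\bigr)\otimes\CC_0.
\]
This is \eqref{eq:universal} for $|k|\leq m$. By \eqref{eq:serre}, these sheaves vanish
for $-m\leq k\leq-m+d$. Proposition~\ref{prop:mumford} and descending induction on $k$
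show that they also vanish for $k<-m$. Hence \eqref{eq:universal} holds for all
$k\leq m$.

It remains to arrange the strict support. By \eqref{eq:universal}, the sheaf $F_m\Mmod$
is locally free away from the origin, and $\shExt^d(F_m\Mmod,\OX)=0$. It is therefore
torsion-free. It is nonzero because $H^s(\shV(-m))\neq0$. In the decomposition of $M$
by strict support, every summand with smaller support thus has $F_m=0$. We may
replace $M$ by its summand with strict support $X$, and this does not change
$F_k\Mmod$ for $k\leq m$.
\end{proof}

\section{Notation used in the paper}

\subsection{Filtered and graded modules}

All $\Dmod$-modules are left modules. Shifts of graded modules are given by
$\shN(m)_k=\shN_{m+k}$, and Tate twists by $F_k(\Mmod(n))=F_{k-n}\Mmod$. The Rees
algebra of $\Dmod_X$ is $\shR$, and $\shS=\shR/z\shR$. For the Rees module $\shN$ of
$(\Mmod,F)$, we have
\[
 Q(\shN)_k=\Mmod/F_{k-1}\Mmod,\qquad D(\shN)_k=\shHom_{\OX}(F_{-k}\Mmod,\OX).
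\]
The dual $M^\vee=\mathbb{D}_X(M)(-d)$ is normalized so that the constant Hodge module
is self-dual. The sheaf $\shC_{[k,l]}$ on $P$ is the microlocalization of
$\Mmod_{[k,l]}=F_l\Mmod/F_{k-1}\Mmod$, and $\shC_{[k,k]}=\shC(k)=\shC\otimes\shO_P(k)$.

\begin{thebibliography}{Sch12b}

\bibitem[AVV89]{AVV89} M.~J.~Asensio, M.~Van den Bergh, and F.~Van Oystaeyen,
\emph{A new algebraic approach to microlocalization of filtered rings}, Trans. Amer.
Math. Soc. \textbf{316} (1989), 537--553.

\bibitem[BBD82]{BBD82} A.~A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BH93]{BH93} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge
University Press, 1993.

\bibitem[BN08]{BN08} D.~Ben-Zvi and T.~Nevins, \emph{Perverse bundles and
Calogero-Moser spaces}, Compos. Math. \textbf{144} (2008), 1403--1428.

\bibitem[Col98]{Col98} V.~Colin, \emph{Formal microlocalization}, C.~R. Acad. Sci.
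Paris S\'er.~I Math. \textbf{327} (1998), 289--293.

\bibitem[EH83]{EH83} D.~Eisenbud and C.~Huneke, \emph{Cohen-Macaulay Rees algebras and
their specialization}, J. Algebra \textbf{81} (1983), 202--224.

\bibitem[ES09]{ES09} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded
modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009),
859--888.

\bibitem[MP19]{MP19} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals}, Mem. Amer.
Math. Soc. \textbf{262} (2019), no.~1268.

\bibitem[Mum66]{Mum66} D.~Mumford, \emph{Lectures on curves on an algebraic surface},
Ann. of Math. Studies 59, Princeton University Press, 1966.

\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst.
Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math.
Sci. \textbf{26} (1990), 221--333.

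\bibitem[SS14]{SS14} M.~Saito and C.~Schnell, \emph{Graded duality for filtered
$\Dmod$-modules}, arXiv:1407.0157.

\bibitem[Sch11]{Sch11} C.~Schnell, \emph{Local duality and mixed Hodge modules},
arXiv:0904.3480; published as \emph{Local duality and polarized Hodge modules}, Publ.
Res. Inst. Math. Sci. \textbf{47} (2011), 705--725.

\bibitem[Sch12a]{Sch12a} C.~Schnell, \emph{Complex analytic N\'eron models for
arbitrary families of intermediate Jacobians}, Invent. Math. \textbf{188} (2012),
1--81.

\bibitem[Sch12b]{Sch12b} C.~Schnell, \emph{Residues and filtered $\Dmod$-modules},
Math. Ann. \textbf{354} (2012), 727--763.

\bibitem[VdB97]{VdB97} M.~Van den Bergh, \emph{Existence theorems for dualizing
complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195}
(1997), 662--679.

\end{thebibliography}

\end{document}
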